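\documentclass[leqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\pr}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\ess}{\spr_{\rm ess}}

\begin{document}

\title[Relaxation times of Jackson networks]{Relaxation times of Jackson networks\\ with arbitrary routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We investigate how fast an open Jackson network approaches equilibrium.
We prove that its relaxation time is at most that of the infinite-server network with the same
routing whose mean service times are the relaxation times of the isolated stations.
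Service rates may depend on the queue lengths, and reversibility is not needed.
For feedforward networks the bound is an equality, which extends the bottleneck formula of
Dieker and Warren for queues in series.
For single-server stations the bound is within a factor $4$ of the truth for every routing matrix,
and $4$ is optimal. We also find the essential spectral radius of every single-server network.
Finally, we show that already for three stations the relaxation time is not a semialgebraic function
of the parameters, so that no algebraic formula can replace the bounds.
\end{abstract}

\maketitle

\section{Introduction}
An M/M/1 queue with arrival rate $\lambda$ and service rate $\mu>\lambda$ approaches equilibrium at the
exponential rate $(\sqrt\mu-\sqrt\lambda)^2$, whose reciprocal is called its relaxation time.
Place $N$ such queues in series, feed only the first, and write $\gamma_j$ for the rate of station $j$
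taken in isolation. For distinct service rates, Dieker and Warren~\cite{DW} proved that the queue length
vector $Q$, with stationary law $\pi$, satisfies
\begin{equation}
\label{eq:series}
\lim_{t\to\infty}\frac1t\log\bigl|\pr(Q(t)=0\,|\,Q(0)=0)-\pi(0)\bigr|=-\min_j\gamma_j .
\end{equation}
Blanc~\cite{B85} had conjectured this and proved it for $N=2$.

Our aim is to find what becomes of (\ref{eq:series}) in an arbitrary open Jackson network.
The determinantal formulas behind \cite{DW} are tied to the series structure, and we do not use them.
We construct instead an equivalent norm on $L^2(\pi)$ in which the semigroup contracts at the desired rate.

Exponential ergodicity of Jackson networks was proved by Fayolle {\em et al.}~\cite{FMMS} and by Iscoe and
McDonald~\cite{IM}. Explicit bounds are due to Daduna and Szekli~\cite{DS}, Lorek and Szekli~\cite{LS},
and Mao and Xia~\cite{MX}. They concern the Poincar\'e constant of the Dirichlet form, which only sees
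the symmetrized network and can be far below the true rate. For $N$ identical M/M/1 queues in series,
linear test functions show that this constant is $O(N^{-2})$, whereas the true rate does not depend on $N$.
A second line of work concerns the essential spectral radius. Ignatiouk-Robert~\cite{IR} computed it for
two stations. Ignatiouk-Robert and Tibi~\cite{IRT} bounded it in general and computed it for special
routing matrices, such as those with at most one nonzero entry in each column.

Infinite-server networks are analyzed by Blanc~\cite{B84}, and more general routing is discussed,
with conjectures, in \cite{BvD,B88}. To our recollection these works already suggest a comparison with
infinite-server networks. We have not been able to check their formulation, and we claim only the
proof of the comparison below, not the idea that it might hold.
For closed zero-range processes, Hermon and Salez~\cite{HS} prove a related comparison between
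Poincar\'e constants and a one-particle chain. Changing the norm to capture a non-reversible rate
is familiar from hypocoercivity~\cite{V}.

\subsection*{Convergence to stationarity}
Let $\theta$ be the exponential rate of convergence in $L^2(\pi)$, so that $1/\theta$ is the relaxation time.
Let $P$ be the routing matrix and $G=(I-P)^{-1}$. For a positive vector $g$, write $\kappa(g)$ for the
smallest real eigenvalue of $\diag(g)(I-P)$. This is the rate of convergence of the
infinite-server network with service rates $g_j$. Our main result, Theorem~\ref{thm:main}, states that
\[
\theta\ge\kappa(\gamma)
\]
for every network. If the routing has no cycles, then $\theta=\min_j\gamma_j$
(Corollary~\ref{cor:ff}). This allows merging, splitting, overtaking, several inputs, tied bottlenecks
and multi-server stations.

For single-server stations with service rates $\mu_j$ and loads $\rho_j$ we prove more. Set
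\begin{equation}
\label{eq:beta}
\beta=\min_j\frac{\gamma_j}{G_{jj}},\qquad
\bar\gamma_j=\mu_j(1-\rho_j)^2=(1+\sqrt{\rho_j})^2\gamma_j .
\end{equation}
The essential spectral radius is always $e^{-\beta}$ (Theorem~\ref{thm:ess}), which closes the gap between
the bounds of \cite{IRT}. The limit in (\ref{eq:series}) always exists and equals $-\theta$, and
\[
\kappa(\gamma)\le\theta\le\min\{\beta,\kappa(\bar\gamma)\}<4\kappa(\gamma)
\]
(Theorem~\ref{thm:relax}). The constant $4$ cannot be lowered (Proposition~\ref{prop:sharp}).
One would most like an exact formula for $\theta$ in the presence of feedback.
Theorem~\ref{thm:noformula} shows that none can be built from finitely many arithmetic operations,
roots of polynomials, minima and maxima.

\subsection*{The model}
Station $j\in\{1,\ldots,N\}$ receives an external Poisson stream of rate $\alpha_j\ge0$.
When it holds $n$ customers, it completes services at rate $\mu_j(n)$, where $\mu_j(0)=0$ and
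$0<\mu_j(n)\le Cn$ for $n\ge1$ and some constant $C$. After service at $i$, a customer moves to $j$ with
probability $p_{ij}$ and leaves with probability $p_{i0}=1-\sum_{j\ge1}p_{ij}$. We allow $p_{ii}>0$.
We assume that $P=(p_{ij})_{i,j\ge1}$ has spectral radius less than one, that the throughput vector
$\lambda=\alpha G$ is strictly positive, and that the weights
$\pi_j(n)\propto\prod_{m=1}^n\lambda_j/\mu_j(m)$ can be normalized to probabilities.
Then $Q$ is positive recurrent with stationary law $\pi=\bigotimes_j\pi_j$. Its time reversal is a
Jackson network with the substochastic routing matrix $\tilde P$ given by
$\tilde p_{ij}=\lambda_jp_{ji}/\lambda_i$; see \cite{Kelly}.

The {\em isolated station} $j$ is the birth-death chain with birth rate $\lambda_j$ and death rates $\mu_j(n)$.
Its spectral gap $\gamma_j$ is the largest constant such that
\begin{equation}
\label{eq:poincare}
\gamma_j\Var_{\pi_j}(\varphi)\le\lambda_j\sum_{n\ge0}\pi_j(n)\,[\varphi(n+1)-\varphi(n)]^2
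\end{equation}
for all finitely supported $\varphi$. We assume that $\gamma_j>0$.
A {\em single-server} station has $\mu_j(n)=\mu_j$ for $n\ge1$. In that case $\rho_j=\lambda_j/\mu_j<1$,
$\pi_j(n)=(1-\rho_j)\rho_j^n$ and $\gamma_j=(\sqrt{\mu_j}-\sqrt{\lambda_j})^2$.

\subsection*{Organization and notation}
Section~\ref{sec:norm} constructs the norm, and Section~\ref{sec:comparison} deduces the main theorem.
From Section~\ref{sec:ess} on, all stations are single-server. That section treats the essential spectrum,
Section~\ref{sec:relax} treats relaxation times, and Section~\ref{sec:limits} shows in what sense the
results are optimal. Appendix~A settles a question of operator domains.

Norms and inner products are those of $L^2(\pi)$, and functions are real except when we discuss spectra.
We write $k_t(x,y)$ for the transition kernel of $Q$, $K_t=e^{-tH}$ for its semigroup, and $\Pi$ for the
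projection onto the constants. We define
\[
\theta=-\lim_{t\to\infty}\frac1t\log\|K_t-\Pi\|.
\]
Note that $|k_t(x,y)-\pi(y)|\le\sqrt{\pi(y)/\pi(x)}\,\|K_t-\Pi\|$, and that the total variation distance
between $k_t(x,\cdot)$ and $\pi$ is at most $\pi(x)^{-1/2}\|K_t-\Pi\|$.
The unit vectors are $e_j$, with $e_0=0$. We put $|x|=\sum_jx_j$ and $D_jf(x)=f(x+e_j)-f(x)$.
The spectral radius is denoted by $\spr$, so that $\kappa(g)=1/\spr(G\diag(g)^{-1})$ by Perron-Frobenius theory.
In particular, $\kappa$ is nondecreasing and homogeneous of degree one.

\section{A weighted norm}
\label{sec:norm}
In this section we split a function according to the set of stations on which it depends, and we
weight the pieces so that $H$ becomes coercive. We start from an expression for $H$ which is
implicit in the partial balance equations; compare \cite[Sec.~3]{Popov}.

\begin{lemma}
\label{lem:form}
For finitely supported $f$ and arbitrary $g$, we have
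\[
\ip g{Hf}=\sum_{i,j=1}^N\lambda_i(\delta_{ij}-p_{ij})\ip{D_ig}{D_jf}.
\]
\end{lemma}
\proof
Write $\lambda_0p_{0j}=\alpha_j$ and $p_{00}=0$. Since $\pi(x+e_i)\mu_i(x_i+1)=\pi(x)\lambda_i$,
\[
\ip g{Hf}=\sum_x\pi(x)\sum_{i,j=0}^N\lambda_ip_{ij}\,g(x+e_i)\,[f(x+e_i)-f(x+e_j)].
\]
The flow $\lambda_ip_{ij}$ is balanced at each of $0,\ldots,N$, so the inner sum vanishes if
$g(x+e_i)$ is replaced by $g(x)$. We may therefore replace $g(x+e_i)$ by $D_ig(x)$, which is zero for $i=0$.
Summing over $j$ gives the formula.
\endproof

Let $\Pi_j$ average the $j$-th coordinate with respect to $\pi_j$. For $S\subset\{1,\ldots,N\}$, set
\[
f_S=\prod_{j\in S}(I-\Pi_j)\prod_{j\notin S}\Pi_j\,f .
\]
Then $f=\sum_Sf_S$ is the orthogonal decomposition of Hoeffding and Efron-Stein~\cite{ES}, and $f_\emptyset=\Pi f$.
Write $\xi_{j,U}=(D_jf)_U$, and abbreviate $U\cup\{j\}$ by $U+j$.
The operator $D_j$ commutes with $\Pi_i$ for $i\ne j$ and annihilates functions that do not depend on $x_j$.
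Consequently,
\begin{equation}
\label{eq:xi}
\xi_{j,U}=(D_jf_{U+j})_U,\qquad
\|D_jf_S\|^2=\|\xi_{j,S}\|^2+\|\xi_{j,S\setminus\{j\}}\|^2\quad(j\in S).
\end{equation}

Let $s\ge0$, and suppose that $a,b\in(0,\infty)^N$ satisfy
\begin{equation}
\label{eq:ab}
(Pa)_j\le(1-s/\gamma_j)\,a_j,\qquad(\tilde Pb)_j\le(1-s/\gamma_j)\,b_j\qquad\text{for all }j.
\end{equation}
Put $a(S)=\min_{j\in S}a_j$ and $b(S)=\min_{j\in S}b_j$, and define
\[
Wf=\sum_{S\ne\emptyset}w_Sf_S,\qquad w_S=\frac{b(S)}{a(S)}.
\]
We take minima because the minimum of a superharmonic function and a positive constant is superharmonic.

\begin{proposition}
\label{prop:coercive}
For finitely supported $f$, we have
\[
\ip{Wf}{Hf}\ \ge\ s\sum_{S\ne\emptyset}w_S\min_{j\in S}\frac{\lambda_j}{\gamma_j}\|D_jf_S\|^2\ \ge\ s\,\ip{Wf}f .
\]
\end{proposition}
\proof
By (\ref{eq:xi}), $(D_iWf)_U=w_{U+i}\,\xi_{i,U}$. Lemma~\ref{lem:form} and orthogonality thus give
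\begin{equation}
\label{eq:split}
\ip{Wf}{Hf}=\sum_U\sum_{i,j}\lambda_i(\delta_{ij}-p_{ij})\,w_{U+i}\ip{\xi_{i,U}}{\xi_{j,U}}.
\end{equation}
Fix $U$. Write $\xi_j=\xi_{j,U}$, $A_j=a(U+j)$ and $B_j=b(U+j)$, so that $w_{U+j}=B_j/A_j$. We bound the terms
containing $p_{ij}$ by means of
\[
2\ip{\xi_i}{\xi_j}\le\frac{A_j}{A_i}\|\xi_i\|^2+\frac{A_i}{A_j}\|\xi_j\|^2 .
\]
Since $\sum_i\lambda_ip_{ij}B_i=\lambda_j(\tilde PB)_j$, the inner sum in (\ref{eq:split}) is at least
\[
\frac12\sum_j\lambda_jw_{U+j}\|\xi_j\|^2\left[\Bigl(1-\frac{(PA)_j}{A_j}\Bigr)+\Bigl(1-\frac{(\tilde PB)_j}{B_j}\Bigr)\right].
\]
We have $A_i=\min\{a_i,a(U)\}$ for all $i$, where $a(\emptyset)=\infty$. If $A_j=a_j$, then
$(PA)_j\le(Pa)_j\le(1-s/\gamma_j)A_j$. Otherwise $A_j=a(U)$, and $(PA)_j\le A_j$ because $P$ is substochastic.
The same reasoning applies to $B$ and $\tilde P$. The square bracket is therefore at least
$2s\,\eta_{U+j,j}/\gamma_j$, where
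\[
\eta_{S,j}=\tfrac12\bigl(1_{\{a_j=a(S)\}}+1_{\{b_j=b(S)\}}\bigr),\qquad j\in S.
\]
Now sum over $U$. For $j\in S$, the sets $U$ with $U+j=S$ are $S$ and $S\setminus\{j\}$, so (\ref{eq:xi}) yields
\[
\ip{Wf}{Hf}\ge s\sum_{S\ne\emptyset}w_S\sum_{j\in S}\eta_{S,j}\frac{\lambda_j}{\gamma_j}\|D_jf_S\|^2 .
\]
As $\sum_{j\in S}\eta_{S,j}\ge1$, the first inequality follows. For $j\in S$, the function $f_S$ has mean zero in
$x_j$, and it differs from a finitely supported function of $x_j$ by a constant.
Hence (\ref{eq:poincare}) gives $\lambda_j\|D_jf_S\|^2\ge\gamma_j\|f_S\|^2$, which is the second inequality.
\endproof

\section{Comparison with an infinite-server network}
\label{sec:comparison}
We now turn Proposition~\ref{prop:coercive} into a bound on the semigroup, and we show that the
resulting rate is exact in the absence of feedback.

\begin{theorem}
\label{thm:main}
If $s\ge0$ and $a,b\in(0,\infty)^N$ satisfy (\ref{eq:ab}), then for all $t\ge0$,
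\[
\|K_t-\Pi\|\le\left(\frac{\max_ja_j}{\min_ja_j}\cdot\frac{\max_jb_j}{\min_jb_j}\right)^{1/2}e^{-st}.
\]
Such $a$ and $b$ exist for every $s\in[0,\kappa(\gamma))$. In particular, $\theta\ge\kappa(\gamma)$.
\end{theorem}
\proof
The operator $W$ is bounded and self-adjoint, and the finitely supported functions form a core for $H$
(Appendix~A). Thus $\ip{Wf}{Hf}\ge s\ip{Wf}f$ on the whole domain of $H$. For $f$ in this domain and $f_t=K_tf$,
\[
\frac d{dt}\ip{Wf_t}{f_t}=-2\ip{Wf_t}{Hf_t}\le-2s\ip{Wf_t}{f_t}.
\]
Since $\ip{Wf}f$ lies between $\min_Sw_S\,\|f-\Pi f\|^2$ and $\max_Sw_S\,\|f-\Pi f\|^2$, we obtain the bound.

Let $\Gamma=\diag(\gamma)$ and $0\le s<\kappa(\gamma)$. The series $a=\sum_{n\ge0}(sG\Gamma^{-1})^nG\mathbf 1$
converges to a positive vector with $(I-P)a=\mathbf 1+s\Gamma^{-1}a$. The same construction with
$\tilde G=(I-\tilde P)^{-1}$ gives $b$, because $\tilde G\Gamma^{-1}$ is similar to the transpose of $\Gamma^{-1}G$.
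\endproof

If $\mu_j(n)=n\mu_j$ for all $j$, then $\gamma_j=\mu_j$. An eigenvector $r$ of $\diag(\mu)(I-P)$ gives the
eigenfunction $\sum_jr_j(x_j-\lambda_j/\mu_j)$ of $H$ with the same eigenvalue, so $\theta=\kappa(\gamma)$.
Hence Theorem~\ref{thm:main} is the best possible lower bound on $\theta$ in terms of $P$ and $\gamma$.

We call a network {\em feedforward} if the directed graph $\{(i,j):p_{ij}>0\}$ on $\{1,\ldots,N\}$ has no cycles or loops.

\begin{corollary}
\label{cor:ff}
A feedforward network has $\theta=\gamma_*:=\min_j\gamma_j$. If its longest route has $L\ge1$ edges, then
\[
e^{-\gamma_*t}\le\|K_t-\Pi\|\le\Bigl(\frac{e\gamma_*t}L\Bigr)^Le^{-\gamma_*t}\qquad\text{for }t\ge L/\gamma_* .
\]
\end{corollary}
\proof
Let $\ell_j$ be the number of edges in the longest route ending at $j$, so that $p_{ij}>0$ implies $\ell_j>\ell_i$.
For $0<\delta\le1$, the vectors $a_j=\delta^{\ell_j}$ and $b_j=\delta^{L-\ell_j}$ satisfy (\ref{eq:ab}) with
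$s=(1-\delta)\gamma_*$. Theorem~\ref{thm:main} gives $\|K_t-\Pi\|\le\delta^{-L}e^{-(1-\delta)\gamma_*t}$, so that
$\theta\ge\gamma_*$. For $L\ge1$, take $\delta=L/(\gamma_*t)$ to get the stated upper bound.

For the lower bound, fix $j$. The stations from which $j$ can be reached, together with $j$, form a Jackson
network on their own. In its time reversal, station $j$ receives external arrivals only.
So in equilibrium $Q_j$ is the time reversal of the isolated station, which is reversible.
Testing $K_t-\Pi$ on functions of $x_j$ gives $\|K_t-\Pi\|\ge e^{-\gamma_jt}$.
\endproof

\section{The essential spectrum}
\label{sec:ess}
This section identifies the rate $\beta$ of (\ref{eq:beta}) as the edge of the essential spectrum.
From now on all stations are single-server. The operators $H$ and $D_j$ are then bounded, so
Lemma~\ref{lem:form} and Proposition~\ref{prop:coercive} extend to $L^2(\pi)$.

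We drive the network by independent Poisson clocks. Clock $(0,j)$ has rate $\alpha_j$ and adds a customer at $j$.
For $i\ge1$ and $j\ge0$, clock $(i,j)$ has rate $\mu_ip_{ij}$ and moves $x$ to $x-e_i+e_j$ if $x_i>0$.
A ring that is carried out is called {\em effective}. Copies of $Q$ driven by the same clocks preserve the
coordinatewise order. The total clock rate is $c=\sum_j(\alpha_j+\mu_j)$, and $T=I-H/c$ is the transition
kernel of one ring.

Set $u_j^*=\rho_j^{-1/2}-1$, so that
\[
\gamma_j=\lambda_j(u_j^*)^2,\qquad \frac{\mu_j}{1+u_j^*}-\lambda_j=\lambda_ju_j^* .
\]
As in \cite{IRT}, we use the functions $f_u(x)=\prod_j(1+u_j)^{x_j}$ for $u\ge0$.
Since $\alpha=\lambda(I-P)$, they satisfy, pointwise,
\begin{equation}
\label{eq:exp}
\frac{Hf_u(x)}{f_u(x)}=\sum_j\bigl(u_j-(Pu)_j\bigr)\Bigl(\frac{\mu_j1_{\{x_j>0\}}}{1+u_j}-\lambda_j\Bigr).
\end{equation}

For a bounded operator $A$, let $\|A\|_{\rm ess}$ be its distance to the compact operators and
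$\ess(A)=\lim_n\|A^n\|_{\rm ess}^{1/n}$. Outside the disc of radius $\ess(A)$, the resolvent is meromorphic and the
spectrum consists of eigenvalues of finite multiplicity. On a countable state space, each pole of the
resolvent is a pole of one of its matrix entries. Hence
\begin{equation}
\label{eq:entry}
\spr(A)>\ess(A)\ \Longrightarrow\ \limsup_n|A^n(x,y)|^{1/n}=\spr(A)\ \text{ for some }x,y.
\end{equation}

For $S\subset\{1,\ldots,N\}$, let $\hat T_S$ be the kernel on $\Z^S\times\Z_+^{S^c}$ defined like $T$, except that the
clocks of stations in $S$ are always effective. Define
\[
T_S(y,y')=\sum_{z\in\Z^S}\hat T_S\bigl((0,y),(z,y')\bigr)\prod_{j\in S}\rho_j^{-z_j/2},\qquad y,y'\in\Z_+^{S^c}.
\]
This is a bounded operator on $L^2(\bigotimes_{j\notin S}\pi_j)$, and a scalar if $S^c=\emptyset$. We have $T_\emptyset=T$.
By translation invariance, $T_S^n$ is obtained from $\hat T_S^n$ by the same formula.

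\begin{lemma}
\label{lem:faces}
If $S^c\ne\emptyset$, then $\ess(T_S)\le\max_{j\notin S}\spr(T_{S+j})$.
\end{lemma}
\proof
Fix $n$ and $j\notin S$, and let $f$ be supported in $\{y_j>n\}$. A path of $n$ steps ending in this set has $y_j>0$
throughout, so $T_S^nf$ is unchanged if the clocks of station $j$ are made always effective.
Let $F$ be the $L^2(\pi_j)$-norm of $f$ in the coordinate $y_j$, as a function of the other coordinates.
The corresponding norm of $f(\cdot+ze_j)$ is at most $\rho_j^{-z/2}F$ for $z\in\Z$, where $f$ is extended by zero.
Minkowski's inequality now gives
\[
\|T_S^nf\|\le\|T_{S+j}^nF\|\le\|T_{S+j}^n\|\,\|f\| .
\]
A function vanishing on the finite set $\{0,\ldots,n\}^{S^c}$ is a sum of disjointly supported functions of this kind,
one for each $j\notin S$. Therefore $\|T_S^n\|_{\rm ess}\le\sum_{j\notin S}\|T_{S+j}^n\|$, and we take $n$-th roots.
\endproof

\begin{lemma}
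\label{lem:super}
If $S\ne\emptyset$, then there is a positive function $\varphi$ with $T_S\varphi\le(1-\beta/c)\varphi$.
\end{lemma}
\proof
Let $u_j$ be the expected value of $u^*$ at the first station of $S$ on a route started at $j$, counting zero if there is none.
Then $u=u^*$ on $S$ and $u=Pu$ off $S$. Put $\varphi(y)=\prod_{j\notin S}(1+u_j)^{y_j}$.
By (\ref{eq:exp}), with the indicators for $j\in S$ replaced by $1$, we have $T_S\varphi=(1-c_S/c)\varphi$, where
\[
c_S=\sum_{j\in S}\lambda_ju_j\bigl(u_j-(Pu)_j\bigr).
\]
It remains to show that $c_S\ge\beta$. Follow a customer whose first station has law $\alpha/|\alpha|$.
Let $U_1,\ldots,U_M$ be the values of $u^*$ at its successive visits to $S$, and let $U_{M+1}=0$.
The mean number of visits to $j$ is $\lambda_j/|\alpha|$, so $c_S/|\alpha|$ is the mean of $\sum_{l=1}^MU_l(U_l-U_{l+1})$.
Let $i$ minimize $u^*$ over $S$. If $M\ge1$, the sum equals
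\[
\frac12\Bigl(U_1^2+U_M^2+\sum_{l<M}(U_l-U_{l+1})^2\Bigr)\ge(u_i^*)^2 .
\]
The customer visits $i$ with probability $\lambda_i/(|\alpha|G_{ii})$. Thus
$c_S\ge\lambda_i(u_i^*)^2/G_{ii}\ge\beta$.
\endproof

In \cite{IR,IRT}, the essential spectral radius $r_e^*$ of $Q$ is defined as the infimum of those $r>0$ for which
some finite set $F$, with hitting time $\tau_F$, satisfies
$\int_0^\infty r^{-t}\,\pr_x(Q(t)=y,\tau_F>t)\,dt<\infty$ for all $x,y\notin F$.
Theorem~3 of \cite{IRT} states that $\log r_e^*\ge-\beta$. It assumes $p_{jj}=0$, but this is no restriction,
since removing a loop multiplies both $\gamma_j$ and $G_{jj}$ by $1-p_{jj}$.

\begin{theorem}
\label{thm:ess}
Every positive recurrent single-server Jackson network has $\log r_e^*=-\beta$ and $\ess(T)=1-\beta/c$.
In particular, the spectrum of $H$ in $\{\operatorname{Re}\zeta<\beta\}$ consists of isolated eigenvalues of finite multiplicity.
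\end{theorem}
\proof
For $S\ne\emptyset$, Lemma~\ref{lem:super} gives $T_S^n(y,y')\le(1-\beta/c)^n\varphi(y)/\varphi(y')$.
With (\ref{eq:entry}), this shows that $\spr(T_S)\le\max\{\ess(T_S),1-\beta/c\}$.
The scalar $T_{\{1,\ldots,N\}}$ is at most $1-\beta/c$. By Lemma~\ref{lem:faces} and downward induction,
$\spr(T_S)\le1-\beta/c$ for all $S\ne\emptyset$, and then $\ess(T)\le1-\beta/c$.

For finite $F$, let $T^F=1_{F^c}T1_{F^c}$. The entries of $(T^F)^n$ are nonnegative and at most those of $T^n1_{F^c}$.
So $\spr(T^F)^n\le\|T^n1_{F^c}\|$, and the right-hand side tends to $\|T^n\|_{\rm ess}$ as $F$ exhausts the state space.
The process killed on $F$ has kernel $e^{-ct}\exp(ctT^F)$. It follows that
$\log r_e^*\le c(\ess(T)-1)\le-\beta$, and the bound from \cite{IRT} forces equality throughout.
Finally, $\operatorname{Re}\zeta<\beta$ implies $|1-\zeta/c|>1-\beta/c$.
\endproof

\section{Relaxation times}
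\label{sec:relax}
We next bound $\theta$ from above and relate it to the probability of an empty system.
This takes two lemmas. The first keeps an additional customer waiting at one station,
and the second follows the mean number of customers in the network.

\begin{lemma}
\label{lem:ld}
We have $\liminf_{t\to\infty}t^{-1}\log\,[k_t(0,0)-\pi(0)]\ge-\beta$.
\end{lemma}
\proof
Label the stations so that $\beta=\gamma_1/G_{11}$. By monotonicity,
\[
k_t(0,0)-\pi(0)=\sum_x\pi(x)[k_t(0,0)-k_t(x,0)]\ge\pi(e_1)[k_t(0,0)-k_t(e_1,0)].
\]
If all rings at station~1 are effective for the copy started at $0$, then the copy started at $e_1$ stays
exactly $e_1$ above it. It thus suffices to bound from below the probability that $Q$ goes from $0$ to $0$ with
all rings at station~1 effective.

Define $u_j=u_1^*G_{j1}/G_{11}$ and $v_j=u_1^*\tilde G_{j1}/G_{11}$, with $u_0=0$. Here $\tilde G_{ij}=\lambda_jG_{ji}/\lambda_i$.
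Then $u=Pu$ and $v=\tilde Pv$ off station~1, while $u_1=v_1=u_1^*$ and $(Pu)_1=(\tilde Pv)_1$. We claim that
\begin{equation}
\label{eq:stable}
\hat\lambda_j:=\lambda_j(1+u_j)(1+v_j)<\mu_j\qquad\text{for }j\ne1.
\end{equation}
Put $\Lambda_j=\lambda_j/G_{jj}$, so that $\Lambda_1(u_1^*)^2\le\Lambda_j(u_j^*)^2$.
The ratios $q=G_{j1}/G_{11}$ and $\tilde q=\tilde G_{j1}/G_{11}$ are hitting probabilities, and
\[
\frac{\Lambda_j}{\Lambda_1}q=\frac{\tilde G_{1j}}{\tilde G_{jj}}\le1,\qquad
\frac{\Lambda_j}{\Lambda_1}\tilde q=\frac{G_{1j}}{G_{jj}}\le1,\qquad
\frac{\Lambda_j}{\Lambda_1}q\tilde q=\frac{G_{j1}}{G_{11}}\frac{G_{1j}}{G_{jj}}<1.
\]
The last inequality holds because the routing chain is transient. Since $q,\tilde q\le1$, we get
$u_j\le u_j^*$, $v_j\le u_j^*$ and $u_jv_j<(u_j^*)^2$. As $\mu_j=\lambda_j(1+u_j^*)^2$, this proves (\ref{eq:stable}).

By (\ref{eq:exp}), $Hf_u=\beta f_u$ on $\{x_1>0\}$. Let $\hat\pr$ be the law under which the rate of each clock $(i,j)$ is
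multiplied by $(1+u_j)/(1+u_i)$. On paths with $Q_1>0$ throughout $[0,t]$, we have
\begin{equation}
\label{eq:density}
\frac{d\hat\pr}{d\pr}=e^{\beta t}\,\frac{f_u(Q(t))}{f_u(Q(0))}.
\end{equation}
Under $\hat\pr$, with station~1 always busy, stations $2,\ldots,N$ form a Jackson network with the original service rates.
Its throughputs are the $\hat\lambda_j$. Indeed, with $\hat\lambda_1=\mu_1=\lambda_1(1+u_1)(1+v_1)$, the flow into station $j$ is
\[
\alpha_j(1+u_j)+\sum_i\hat\lambda_ip_{ij}\frac{1+u_j}{1+u_i}=\lambda_j(1+u_j)\bigl(1+(\tilde Pv)_j\bigr),
\]
which equals $\hat\lambda_j$ for $j\ne1$. By (\ref{eq:stable}), this network is positive recurrent.
For $j=1$, the displayed inflow equals the outflow $\lambda_1(1+v_1)(1+(Pu)_1)$, so $Q_1$ has no drift.

Fix $\epsilon\in(0,1)$ and start from $x^t=\lceil\epsilon t\rceil e_1$. By the ergodic theorem, the event that $Q_1>0$ on $[0,t]$
and $|Q(t)|\le3\epsilon t$ has $\hat\pr$-probability tending to one. By (\ref{eq:density}), its $\pr$-probability is at least
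$e^{-\beta t-C\epsilon t}$ for large $t$, where $C$ denotes constants that do not depend on $\epsilon$.
We can pass from $0$ to $x^t$, and from any state with $|x|\le3\epsilon t$ to $0$, by at most $3N\epsilon t$ effective rings.
The probability that exactly these rings occur, in order, during a period of length $\epsilon t$ is at least $e^{-C\epsilon t}$.
Concatenating the three periods gives a probability of at least $e^{-\beta t-C\epsilon t}$ at time $(1+2\epsilon)t$.
Now let $\epsilon\to0$.
\endproof

The next proof commutes discrete gradients with the generator, a standard device for birth-death chains; see \cite{CJ}.

\begin{lemma}
\label{lem:convex}
We have $\theta\le\kappa(\bar\gamma)$.
\end{lemma}
\proof
Let $E_j=D_j-\sum_ip_{ji}D_i$, and let $V_j$ be multiplication by $\mu_j1_{\{x_j=0\}}$.
Lemma~\ref{lem:form} reads $H=\sum_j\lambda_jD_j^*E_j$, where
$\lambda_jD_j^*f(x)=\mu_j1_{\{x_j>0\}}f(x-e_j)-\lambda_jf(x)$. Direct computation gives
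\[
D_jH=HD_j+V_jE_j,\qquad D_jV_j=-V_j,\qquad D_iV_j=V_jD_i\quad(i\ne j).
\]
Let $f_t=K_tf_0$ with $f_0(x)=|x|$, and set $Y_j=E_jf_t$ and $Z_{ij}=D_iD_jf_t$. Then
\begin{align*}
\partial_tY_j&=-HY_j-V_jY_j+\textstyle\sum_ip_{ji}V_iY_i,\\
\partial_tZ_{jj}&=-HZ_{jj}-V_j\bigl(Z_{jj}-\textstyle\sum_lp_{jl}Z_{lj}\bigr)+V_jY_j,\\
\partial_tZ_{ij}&=-HZ_{ij}-V_i\bigl(Z_{ij}-\textstyle\sum_lp_{il}Z_{lj}\bigr)-V_j\bigl(Z_{ij}-\textstyle\sum_lp_{jl}Z_{li}\bigr)
\quad(i\ne j).
\end{align*}
The generator of this linear system is bounded, and it preserves positivity after adding a multiple of the identity.
Initially $Y_j=p_{j0}\ge0$ and $Z_{ij}=0$. Hence $Z_{jj}\ge0$ for all $t$, that is, $D_jf_t$ is nondecreasing in $x_j$.

Let $m_j(t)=\Cov_\pi(x_j,f_t)$. For the geometric law, $\Cov(x_j,1_{\{x_j>n\}})=(n+1)\rho_j^{n+1}$.
Together with Chebyshev's inequality for nondecreasing functions of $x_j$, this gives
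\[
m_j=\frac{\rho_j}{1-\rho_j}\,\pi\bigl((x_j+1)D_jf_t\bigr)\ge\frac{\rho_j}{(1-\rho_j)^2}\,\pi(D_jf_t)
=\frac{\lambda_j}{\bar\gamma_j}\,\pi(D_jf_t).
\]
Lemma~\ref{lem:form} shows that $m_j'=-\lambda_j\pi(E_jf_t)$. By Perron-Frobenius theory, there is a nonzero row vector
$r\ge0$ with $r(I-P)=\kappa(\bar\gamma)\,r\diag(\bar\gamma)^{-1}$. Then $\Phi=\sum_jr_jm_j/\lambda_j$ satisfies
\[
\Phi'=-\kappa(\bar\gamma)\sum_j\frac{r_j}{\bar\gamma_j}\,\pi(D_jf_t)\ge-\kappa(\bar\gamma)\,\Phi,\qquad\Phi(0)>0.
\]
Thus $\Phi(t)\ge\Phi(0)e^{-\kappa(\bar\gamma)t}$, while $\Phi(t)$ is at most a constant times $\|K_t-\Pi\|$.
\endproof

\begin{theorem}
\label{thm:relax}
Every positive recurrent single-server Jackson network satisfies
\[
\lim_{t\to\infty}\frac1t\log\,[k_t(0,0)-\pi(0)]=-\theta
\]
and
\[
\kappa(\gamma)\le\theta\le\min\{\beta,\kappa(\bar\gamma)\}\le\max_j(1+\sqrt{\rho_j})^2\,\kappa(\gamma).
\]
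If $\theta<\beta$, then $\theta$ is an eigenvalue of $H$. Moreover, $\theta=\kappa(\gamma)$ if and only if $\kappa(\gamma)=\beta$.
\end{theorem}
\proof
Since $k_t(0,0)-\pi(0)\le\|K_t-\Pi\|$, Lemma~\ref{lem:ld} shows that $\theta\le\beta$, and it proves the limit when $\theta=\beta$.
The other inequalities come from Theorem~\ref{thm:main}, Lemma~\ref{lem:convex} and (\ref{eq:beta}).

Suppose that $\theta<\beta$. Let $\Sigma$ be the spectrum of $H$ on functions of mean zero, so that
$\theta=\min_{\zeta\in\Sigma}\operatorname{Re}\zeta$. By Theorem~\ref{thm:ess},
\[
\varrho:=\spr(T-\Pi)\ge1-\theta/c>\ess(T-\Pi).
\]
Let $X^x$ and $X^\pi$ be copies of the chain $T$, driven by the same rings and started from $x$ and from $\pi$. Set
\[
\epsilon_n=T^n(0,0)-\pi(0)=\pr(X_n^0=0\ne X_n^\pi),\qquad\delta_n(y)=\pr(X_n^0=y\ne X_n^\pi).
\]
A fixed sequence of $m_y$ effective rings takes $y$ to $0$, and it leaves the difference between two ordered copies unchanged.
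Hence $\delta_n(y)\le C_y\epsilon_{n+m_y}$. Conditioning on $X^\pi_0=x$ gives
$\pr(X_n^0=y\ne X_n^x)\le\delta_n(y)/\pi(x)$. As $X^0$ lies below both other copies, we obtain
\[
|T^n(x,y)-\pi(y)|\le\Bigl(1+\frac1{\pi(x)}\Bigr)\sum_{y'\le y}\delta_n(y').
\]
With (\ref{eq:entry}), it follows that $\limsup_n\epsilon_n^{1/n}=\varrho$. Since $\epsilon_n\ge0$, Pringsheim's theorem shows that
the $(0,0)$ entry of the resolvent of $T-\Pi$ has a pole at $\varrho$. So $c(1-\varrho)\in\Sigma$, which forces
$\varrho=1-\theta/c$. Thus $\theta$ is an isolated eigenvalue and $\Sigma\subset\{|c-\zeta|\le c-\theta\}$.
The rest of $\Sigma$ therefore has real part greater than some $\theta'>\theta$. Splitting off the spectral projection at $\theta$ gives
\[
k_t(0,0)-\pi(0)=p(t)e^{-\theta t}+O(e^{-\theta't}),
\]
where the polynomial $p$ is nonzero because of the pole. This proves the limit.

If $\kappa(\gamma)=\beta$, then $\theta=\kappa(\gamma)$ by the inequalities already proved. For the converse, it suffices to show that
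$\theta<\beta$ implies $\theta>\kappa(\gamma)$. Let $f$ be a real eigenfunction of mean zero for $\theta$.
No nonconstant function in $L^2(\pi_j)$ attains equality in (\ref{eq:poincare}), since after centering it would be an
eigenfunction of the form $(A+Bn)\rho_j^{-n/2}$. So there is an $\epsilon>0$, depending only on $f$, such that
$\lambda_j\|D_jf_S\|^2\ge(1+\epsilon)\gamma_j\|f_S\|^2$ whenever $j\in S$. For each $s\in[0,\kappa(\gamma))$,
Proposition~\ref{prop:coercive} now gives $\theta\ip{Wf}f\ge s(1+\epsilon)\ip{Wf}f$. Hence $\theta\ge(1+\epsilon)\kappa(\gamma)$.
\endproof

In particular, (\ref{eq:series}) holds for all feedforward single-server networks, with no condition on ties.
With feedback, $\theta$ need not be attached to any one station: it is strictly less than $\beta$ whenever $\kappa(\bar\gamma)<\beta$.
The two bounds merge in light traffic, where $\theta/\kappa(\gamma)\to1$ uniformly in $N$ and $P$.

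\section{Optimality}
\label{sec:limits}
This section shows that the factor $4$ is best possible and that $\theta$ has no algebraic formula.
Both proofs use the networks with $p_{ij}=p/N$ and $\alpha_j=1-p$ for all $i,j\ge1$, where $0<p<1$.
They have $\lambda_j=1$ and $\mu_j=1/\rho_j$. By Lemma~\ref{lem:form}, $H$ is self-adjoint and
\begin{equation}
\label{eq:mf}
\ip f{Hf}=\sum_j\|D_jf\|^2-\frac pN\Bigl\|\sum_jD_jf\Bigr\|^2 .
\end{equation}
Hence $\theta$ is the infimum of $\ip f{Hf}$ over unit vectors of mean zero.

\begin{proposition}
\label{prop:sharp}
For each $\rho\in(0,1)$, the supremum of $\theta/\kappa(\gamma)$ over single-server networks with all loads equal to $\rho$
is $(1+\sqrt\rho)^2$.
\end{proposition}
\proof
The upper bound is in Theorem~\ref{thm:relax}. In the network above with $\rho_j=\rho$, the numbers $\gamma=\gamma_j$ and
$\bar\gamma=\bar\gamma_j$ do not depend on $j$, and the lower bound of Theorem~\ref{thm:main} is $(1-p)\gamma$.
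Take $N$ so large that $\delta=1-p(1+3/N)$ is positive. We have $\ip f{Hf}=\sum_UI_U$, where
\[
I_U=\sum_j\|\xi_{j,U}\|^2-\frac pN\Bigl\|\sum_j\xi_{j,U}\Bigr\|^2\ge\delta\sum_j\|\xi_{j,U}\|^2 .
\]
If $|U|\le3$, the Cauchy-Schwarz inequality with weight $\frac12$ on $U$ and weight $1$ elsewhere gives
\[
I_U\ge\delta\sum_{j\notin U}\|\xi_{j,U}\|^2+\frac12\sum_{j\in U}\|\xi_{j,U}\|^2 .
\]
Group the terms according to $S=U+j$. By (\ref{eq:xi}) and (\ref{eq:poincare}), a set with $|S|\ge4$ contributes at least
$4\delta\gamma\|f_S\|^2\ge\delta\bar\gamma\|f_S\|^2$. If $1\le|S|\le3$, pick $j\in S$. The contribution is at least
$\delta\|\xi\|^2+\frac12\|\xi'\|^2$, where $\xi=\xi_{j,S\setminus\{j\}}$ and $\xi'=\xi_{j,S}$.
The function $f_S-(x_j-\pi(x_j))\xi$ has mean zero in $x_j$, and $D_j$ maps it to $\xi'$. Since $\Var_\pi(x_j)=1/\bar\gamma$,
\[
\|f_S\|^2\le\Bigl(\frac{\|\xi\|}{\sqrt{\bar\gamma}}+\frac{\|\xi'\|}{\sqrt\gamma}\Bigr)^2
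\le\Bigl(\frac1{\delta\bar\gamma}+\frac2\gamma\Bigr)\Bigl(\delta\|\xi\|^2+\frac12\|\xi'\|^2\Bigr).
\]
Therefore $\theta\ge\delta\bar\gamma/(1+8\delta)$. Divide by $(1-p)\gamma$, let $N\to\infty$, and then let $p\to1$.
\endproof

A function is {\em semialgebraic} if its graph is a finite Boolean combination of sets defined by polynomial inequalities.
The quantities $\kappa(\gamma)$, $\kappa(\bar\gamma)$ and $\beta$ are semialgebraic in the parameters.
We use three standard facts \cite[Ch.~2]{BCR}: compositions of semialgebraic functions are semialgebraic;
so are pointwise limits along a parameter; and a semialgebraic function on an open set satisfies a nontrivial polynomial
identity with its arguments.

\begin{theorem}
\label{thm:noformula}
For single-server networks with three stations, $\theta$ is not a semialgebraic function of $(\alpha,\mu,P)$.
\end{theorem}
\proof
Suppose that it is. We first pass to a birth-death chain, and then show that the light-traffic expansion of its spectral gap has too many poles.

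{\em Step 1: fast routing.} Take $N=3$ in (\ref{eq:mf}). Then
\[
\mathcal E_p(f):=\frac{\ip f{Hf}}{1-p}=\sum_j\|D_jf\|^2+\frac p{3(1-p)}\sum_{i<j}\|D_if-D_jf\|^2
\]
increases with $p$. So $\theta/(1-p)$ has a limit $\theta^*$ as $p\to1$, which is semialgebraic in the loads.
Under $\pi$, the law of $|x|$ is proportional to $h_n(\rho)$, the complete homogeneous symmetric polynomial of degree $n$.
On functions of $|x|$, the form $\mathcal E_p$ is three times the Dirichlet form of the chain with birth rate $1$ and
death rates $h_{n-1}(\rho)/h_n(\rho)$. If $g$ is the spectral gap of this chain, then $\theta^*\le3g$.
We claim that $\theta^*=3g$ whenever $g<\gamma_*=\min_j\gamma_j$.

Choose $p_n\to1$ and unit vectors $f_n$ of mean zero with $\mathcal E_{p_n}(f_n)\to\theta^*$, converging weakly to some $f$.
Then $D_if=D_jf$ for all $i,j$, so $f$ is a function of $|x|$ with mean zero. For fixed $p$, the form $\mathcal E_p$ is bounded,
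and by Theorem~\ref{thm:ess} its essential spectrum lies in $[\beta/(1-p),\infty)$. Hence
\[
\theta^*\ge\mathcal E_p(f)+\liminf_n\mathcal E_p(f_n-f)\ge3g\|f\|^2+\frac\beta{1-p}\bigl(1-\|f\|^2\bigr).
\]
Since $(1-p)G_{jj}=1-2p/3$, we have $\beta/(1-p)\to3\gamma_*$ as $p\to1$. The claim follows.

{\em Step 2: light traffic.} Let $\rho=\epsilon\omega$, where $\omega_1,\omega_2,\omega_3$ are the roots of
$z^3-z^2+\sigma_2z-\sigma_3$. Here $\sigma=(\sigma_2,\sigma_3)$ ranges over the open set on which these roots are positive and distinct.
The numbers $h_n=h_n(\omega)$ are polynomials in $\sigma$, given by
\begin{equation}
\label{eq:rec}
h_n=h_{n-1}-\sigma_2h_{n-2}+\sigma_3h_{n-3}\quad(n\ge1),
\end{equation}
with $h_0=1$ and $h_n=0$ for $n<0$. Put $d_n=h_{n-1}/h_n$. As a convolution of geometric sequences, $(h_n)$ is log-concave, so
$1=d_1<d_2\le d_3\le\cdots\le1/\max_j\omega_j$.

The number $y=\epsilon g$ is the spectral gap of the chain with birth rate $\epsilon$ and death rates $d_n$.
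Minus its generator has the form $A^*A$, and $AA^*$ is the Jacobi matrix $J$ indexed by $n\ge1$ with
$J_{nn}=\epsilon+d_n$ and $J_{n,n+1}=-\sqrt{\epsilon d_n}$. For small $\epsilon$, therefore, $y$ is the simple eigenvalue of $J$ near $1$,
and it is analytic in $\sqrt\epsilon$; see \cite[Ch.~VII]{Kato}. Since $\epsilon\gamma_*\to1/\max_j\omega_j>1$, Step~1 gives
$y=\epsilon\theta^*/3$ for small $\epsilon$.

For $n\ge2$, let $R_n$ be the first diagonal entry of the inverse of $(J_{ij}-y\delta_{ij})_{i,j\ge n}$. Taking Schur complements, we find
\[
y=1+\epsilon-\epsilon R_2,\qquad R_n=\frac1{\epsilon+d_n-y-\epsilon d_nR_{n+1}}.
\]
These relations determine the expansion $y=\sum_my_m\epsilon^m$ recursively, with $y_0=1$ and each $y_m$ rational in $\sigma$.
By induction on $m$, the coefficient of $\epsilon^m$ in $R_j$ is a polynomial in $d_i$ and $(d_i-1)^{-1}$ for $2\le i\le j+m$.
For $m\ge1$, the variable $d_{j+m}$ enters it only through $d_j/(d_j-1)^2$ times the coefficient of $\epsilon^{m-1}$ in $R_{j+1}$. Thus
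\begin{equation}
\label{eq:pole}
y_{n-1}=-\frac1{d_n-1}\prod_{j=2}^{n-1}\frac{d_j}{(d_j-1)^2}+\Psi_n,
\end{equation}
where $\Psi_n$ is a polynomial in $d_j$ and $(d_j-1)^{-1}$ for $2\le j<n$.

{\em Step 3: poles.} By our assumption, the series $y$ satisfies $F(y,\epsilon,\sigma)=0$ for a nonzero polynomial $F$.
We follow the proof of Eisenstein's theorem on algebraic power series. Take $F$ of minimal degree in $y$.
Then $\partial_yF(y,\epsilon,\sigma)=\Delta_1(\sigma)\epsilon^\ell+O(\epsilon^{\ell+1})$ for some $\ell$ and some nonzero rational function $\Delta_1$.
For $m>\ell$, the coefficient of $\epsilon^{m+\ell}$ in $F=0$ expresses $\Delta_1y_m$ as a polynomial in $\sigma,y_0,\ldots,y_{m-1}$.
So there is a nonzero polynomial $\Delta(\sigma)$ such that every $y_m$ is regular at each point of $\R^2$ where $\Delta\ne0$.

For $\sigma=(1/(4\cos^2\phi),0)$ with $0<\phi<\pi/2$, the recursion (\ref{eq:rec}) gives
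\[
h_j=\frac{\sin((j+1)\phi)}{(2\cos\phi)^j\sin\phi}.
\]
For $n\ge4$, let $\sigma^{(n)}$ be this point with $\phi=\pi/(n-1)$. There $h_{n-2}=0$, while the other $h_j$ with $0\le j\le n$ are nonzero.
Also $h_j-h_{j-1}=-\sigma_2h_{j-2}\ne0$ for $2\le j<n$. The polynomial
\[
h_n-h_{n-1}=-\sigma_2h_{n-2}+\sigma_3h_{n-3}
\]
changes sign at $\sigma^{(n)}$ along the line $\sigma_3=0$. It therefore has zeros with $\sigma_3\ne0$ arbitrarily close to $\sigma^{(n)}$.
At such a zero, $h_{n-2}=\sigma_3h_{n-3}/\sigma_2\ne0$. So $d_2,\ldots,d_{n-1}$ are finite and different from $0$ and $1$, whereas $d_n=1$.
By (\ref{eq:pole}), $y_{n-1}$ is unbounded near this zero, and $\Delta$ must vanish there.

Write $\Delta=\sigma_3^k\Delta_0$, where $\Delta_0(\cdot,0)$ is not the zero polynomial. By continuity, $\Delta_0$ vanishes at every $\sigma^{(n)}$.
These are infinitely many distinct points of the line $\sigma_3=0$, a contradiction.
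\endproof

We end by recording what remains open. Theorem~\ref{thm:noformula} does not exclude a formula involving transcendental functions.
Theorem~\ref{thm:relax} decides when $\theta=\kappa(\gamma)$, but it gives only a necessary condition and a sufficient condition for
$\theta=\beta$, a question raised in \cite{LS}. When $\theta=\beta$, we obtain the exponential rate of $k_t(0,0)-\pi(0)$ but not its exact prefactor.

\appendix
\section{A core for the generator}
Here we check that the finitely supported functions form a core for $H$ when $\mu_j(n)\le Cn$.
Let $q(x,y)$ be the jump rates of $Q$ and $q(x)=\sum_{y\ne x}q(x,y)$, so that $q(x)\le C'(1+|x|)$.
The process does not explode, since $|Q|$ increases only at external arrivals.
By Dynkin's formula, finitely supported functions lie in the domain of $H$, and on them
$Hf(x)=\sum_yq(x,y)[f(x)-f(y)]$. The same is true for the adjoint of $H$, which belongs to the reversed network.
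Pairing with indicators of points shows that the formula for $Hf$ holds for every $f$ in the domain.

For such $f$, let $\chi_n(x)=\min\{1,(2-|x|/n)^+\}$. Then
\[
H(\chi_nf)(x)-\chi_n(x)Hf(x)=\sum_yq(x,y)\,[\chi_n(x)-\chi_n(y)]\,f(y).
\]
The kernel on the right is at most $q(x,y)/n$ in absolute value, and it vanishes unless $n\le|x|,|y|\le2n$.
Stationarity gives $\sum_{x\ne y}\pi(x)q(x,y)=\pi(y)q(y)$. By the Schur test, the right-hand side therefore has norm at most
$3C'\|f1_{\{|y|\ge n\}}\|$, which tends to zero. Hence $\chi_nf\to f$ in the graph norm.
The case $N=1$ also shows that the constant in (\ref{eq:poincare}) is the spectral gap of the isolated station.

\end{document}
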